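# A Dobrushin–Major–Taqqu theorem for Poisson random grain fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the scaling limits of all square-integrable pointwise functionals of the heavy-tailed random grain model. The theorem covers every chaos rank, every dimension, and all power rates of growth of the window sides and of the intensity. At fixed intensity, a functional of rank $k$ has the phase diagram of the linear model with the tail index $\alpha$ replaced by $1+k(\alpha-1)$. At growing intensity, multiple Poisson and Wiener–Itô integrals appear. We also find the sharp growth rate of the intensity above which smooth functions of the model obey the Gaussian non-central limit theorem. Just below that rate, the limit for the $k$th Hermite polynomial depends on $k$ modulo 3.

## 1. Introduction

For a Gaussian field $X$ with power-law correlations, the theorems of Dobrushin–Major [DM], Taqqu [T] and Breuer–Major [BM] give the scaling limit of $G(X)$ for every square-integrable $G$. The answer depends on the Hermite rank of $G$.

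The other basic model of long memory is Poissonian: $X(t)$ counts the random grains covering $t$, and the grain volume has tail index $\alpha$. In dimension one this is the M/G/∞ traffic model. In general, $\{X\ge1\}$ is the Boolean model. To my knowledge, the best results for it are the following.

* **Linear functionals.** The limit is stable, intermediate Poisson or fractional Gaussian according to the growth of the intensity. See Mikosch et al. [MRRS], Kaj et al. [KLNS] and, for operator-scaling grains, Biermé, Durieu and Wang [BDW]. Pilipauskaitė and Surgailis [PS] found all anisotropic limits in the plane at fixed intensity.
* **Nonlinear functionals of rank one.** Roueff, Samorodnitsky and Soulier [RSS] treat dimension one. Surgailis [S] treats isotropic windows in any dimension, with fixed or growing intensity. Biermé, Durieu and Surgailis [BDS] treat excursion volumes for very general grains. These limits come from the first-order term and vanish when it does.
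* **Short memory.** Central limit theorems are known for Poisson functionals with summable dependence; see for example Kong and Wang [KW].

This paper treats all ranks under long memory. Theorem 1 gives the complete phase diagram. The planar scaling theorems of [PS] are its case $d=2$, $G(X)=X$, at fixed intensity. Theorem 2 determines when the Gaussian theory becomes valid.

The classical method discards the higher chaoses by comparing variances. That method fails here. At fixed intensity, in a window of volume $\lambda$, the $k$th chaos has fluctuations of order $\lambda^{1/(1+k(\alpha-1))}$. The standard deviation of the next chaos is of order $\lambda^{1-(k+1)(\alpha-1)/2}$, which is larger whenever $\alpha-1<\frac{k-1}{k(k+1)}$.

We instead split each chaos according to the size of the *smallest* grain in a tuple. We use $L^2$ estimates below a critical size and $L^1$ estimates above it. The stable limits then come from rare overlaps of $k$ large grains. The role of several simultaneous long sessions is familiar from overflow asymptotics for fluid queues [BZ].

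We prove convergence of finite-dimensional distributions under the tail assumption of [PS, S]. Slowly varying corrections and tightness are not considered.

## 2. Results

### 2.1 The model

Fix $d\ge1$ and $p_1,\dots,p_d>0$ with $\sum p_i=1$, and write $r^P=\mathrm{diag}(r^{p_i})$. Let $f\ge0$ satisfy
$$\int_0^\infty rf(r)\,dr=1,\qquad f(r)\sim c_f\,r^{-1-\alpha}\quad(r\to\infty),\qquad c_f>0,\quad a:=\alpha-1>0 .$$
Let $Q$ be a finite measure on a Borel space $\mathbb W$ of marks. A *grain* is a point $x=(u,r,w)$ of $\mathbb X=\mathbb R^d\times(0,\infty)\times\mathbb W$, and $r$ is its size. Let $\eta$ be a Poisson process on $\mathbb X$ with intensity $M\mu$, where $\mu(dx)=du\,f(r)dr\,Q(dw)$.

Put
$$T_tx=(r^{-P}(t-u),w),\qquad E=[0,1]^d\times\mathbb W,\qquad \nu=\mathrm{Leb}\otimes Q .$$
Functions on $E^j$ are extended by zero, and $T_t$ acts on tuples coordinatewise. With $\Pi(dr)=rf(r)dr$, a change of variables gives
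$$\int g(r)h(T_tx)\,\mu(dx)=\int g\,d\Pi\int_E h\,d\nu .\tag{1}$$
So the points $T_tx$, $x\in\eta$, that lie in $E$ form a finite Poisson process $\xi_t$ with intensity $M\nu$.

Let $G$ be any function of a finite configuration with $\mathbb EG(\xi_0)^2<\infty$. Its chaos expansion [LP, Ch. 18] can be written as
$$Y(t):=G(\xi_t)-\mathbb EG(\xi_t)=\sum_{j\ge1}M^{-j/2}I_j(h_j\circ T_t),\qquad \mathrm{Var}\,Y(t)=\sum_j j!\,\|h_j\|^2 .$$
Here $I_j$ is the multiple integral with respect to the compensated process $\eta$, the kernels $h_j$ are symmetric, and $\|\cdot\|$ is the norm of $L^2(\nu^j)$. The *rank* of $G$ is the least $j$ with $h_j\neq0$.

**Main example.** For a Borel set $\Xi\subset E$ with $\nu(\Xi)>0$, the field $X(t)=\xi_t(\Xi)$ is the random grain model. The mark specifies a random shape. Any uniformly bounded shapes fit this setting after rescaling $r$ and $Q$. For a function $G(X)$,
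$$h_j=\frac{M^{j/2}}{j!}\,\mathbb E[\Delta^jG(X)]\;\mathbf 1_\Xi^{\otimes j},\tag{2}$$
where $\Delta$ is the forward difference. The rank is the Charlier rank of [S]. Equivalently, it is the least $j\ge 1$ with $\mathbb EG(X+j)\ne\mathbb EG(X)$. The general setting also includes functions of weighted shot noise and of multitype models.

**Scaling.** Fix $\gamma_1,\dots,\gamma_d>0$ and $\kappa\ge0$, and put $|\gamma|=\sum\gamma_i$ and $M=\lambda^\kappa$. For a bounded Borel function $\phi$ with compact support, let
$$\phi_\lambda(t)=\phi(\lambda^{-\gamma_1}t_1,\dots,\lambda^{-\gamma_d}t_d),\qquad S_\lambda(\phi)=\int\phi_\lambda(t)Y(t)\,dt .$$
All limits are taken as $\lambda\to\infty$.

The function $G$ may depend on $\lambda$, with kernels $h_{j,\lambda}$. Fix $k\ge1$, set
$$\theta=k(\alpha-1),$$
and assume the following.

**(H$_k$)** The variance of $Y(0)$ is bounded in $\lambda$, $h_{j,\lambda}=0$ for $j<k$, and $h_{k,\lambda}\to h$ in $L^2(\nu^k)$. If $\theta>1$, then also $\sum_jj!\|h_{j,\lambda}-h_j\|^2\to0$ for some kernels $h_j$.

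When $\kappa=0$, every fixed square-integrable $G$ of rank $k$ satisfies (H$_k$).

### 2.2 The phase diagram

For $s\ge0$ define
$$m(s)=\sum_i\min(\gamma_i,p_is),\qquad v(s)=|\gamma|+m(s)-\theta s,\qquad n(s)=|\gamma|-m(s)+k\kappa-\theta s .$$
Grains of size $\lambda^s$ contribute about $\lambda^{v(s)}$ to the variance. They form about $\lambda^{n(s)}$ overlapping $k$-tuples in the window.

The function $n$ is strictly decreasing and has a unique zero $s_c>0$. The function $v$ is concave and piecewise linear. Let $[s_0,s_1]$ be the set of its maximizers **on $[0,s_c]$**, and put
$$s_*=\frac{s_0+s_1}2,\qquad H=\frac{v(s_*)}2 .$$

Split the coordinates into sets $A_+,A_0,A_-$ according to the sign of $\gamma_i-p_is_*$. Write $t=(t_+,t_0,t_-)$, $p_+=\sum_{A_+}p_i$ and $p_0=\sum_{A_0}p_i$. Integration over an empty set of coordinates is omitted.

Let $\mu_\infty(dx)=c_f\,du\,r^{-1-\alpha}dr\,Q(dw)$. Let $\Lambda$ be the measure on $\mathbb X^k$ obtained from $\mu_\infty^k$ by replacing the factor $du_{1,+}$ by the unit mass at $0$. It describes $k$-tuples up to translation along $A_+$. Put $\varpi=dy\otimes\Lambda$ on $\mathbb R^{A_+}\times\mathbb X^k$, and
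$$\bar\phi(y,t_0)=\int\phi(y,t_0,t_-)\,dt_-,\qquad K(y,x)=\iint\bar\phi(y,t_0)\,h(T_{(t_+,t_0,0)}x)\,dt_+dt_0 .$$
If $A_0=\emptyset$, then $K(y,x)=\bar\phi(y)J(x)$, where $J(x)=\int h(T_{(t_+,0)}x)\,dt_+$.

We write $\underline r$ and $\overline r$ for the smallest and largest size in a tuple, and $\Psi(z)=e^{iz}-1-iz$. The symbols $I_k^{\rm Gauss}$ and $I_k^{\rm Poi}$ denote multiple integrals with respect to Gaussian and compensated Poisson measures with control measure $\mu_\infty$.

**Theorem 1.** *Assume (H$_k$). Put $b=\lambda^H\sqrt{\log\lambda}$ if $s_0<s_1$, and $b=\lambda^H$ otherwise. Then $S_\lambda(\phi)/b$ converges in law to the variable $Z(\phi)$ given by the following four exhaustive cases.*

**I.** *If $s_1=0$, equivalently $\theta>1$, then $Z(\phi)$ is centered normal with variance*
$$\int\phi^2\;\sum_{j\ge k}j!\iint h_j(T_0x)h_j(T_tx)\,\mu^j(dx)\,dt .$$

**II.** *If $s_0<s_1$, then $A_0=\emptyset$, $p_+=\theta$, and $Z(\phi)$ is centered normal with variance*
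$$(s_1-s_0)\,k!\int K^2\,\mathbf 1(1\le\underline r<e)\,d\varpi .$$

**III.** *Let $0<s_0=s_1<s_c$. If $A_+\ne\emptyset$, then $Z(\phi)$ is centered normal with variance $k!\int K^2d\varpi$. If $A_+=\emptyset$, then $Z(\phi)=I_k^{\rm Gauss}(K)$.*

**IV.** *Let $s_0=s_1=s_c$. If $A_+=\emptyset$, then $Z(\phi)=I_k^{\rm Poi}(K)$. If $A_+\neq\emptyset$, then*
$$\log\mathbb Ee^{izZ(\phi)}=\frac1{k!}\int\Psi(z\,k!\,K)\,d\varpi .$$
*In particular, if $A_0=\emptyset$, then $Z(\phi)$ is the integral of $\bar\phi$ against a centered, independently scattered stable measure on $\mathbb R^{A_+}$ of index*
$$1+\frac{k(\alpha-1)}{p_+}\in(1,2).$$

*In the main example, $Z(\phi)$ is nondegenerate whenever $h\ne0$ and $\int\phi\ne0$.*

Since $S_\lambda$ is linear in $\phi$, the convergence is joint for finitely many test functions.

### 2.3 Consequences

Take $\gamma_i=p_i$, so the window has volume $\lambda$ and scales like the grains. This includes $d=1$ and the isotropic model. Then $m(s)=\min(1,s)$, and Theorem 1 reads as follows.

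| Parameters | Normalization | Limit |
|---|---|---|
| $\theta>1$ | $\lambda^{1/2}$ | Gaussian white noise |
| $\theta=1$ | $(\lambda\log\lambda)^{1/2}$ | Gaussian white noise |
| $\theta<1,\ \kappa<a$ | $\lambda^{\frac{1+k\kappa}{1+\theta}-\frac{k\kappa}2}$ | $(1+\theta)$-stable noise |
| $\theta<1,\ \kappa=a$ | $\lambda^{1-\theta/2}$ | $k$-fold Poisson integral |
| $\theta<1,\ \kappa>a$ | $\lambda^{1-\theta/2}$ | $k$-fold Wiener–Itô integral |

In the main example put $g_j=\nu(\Xi)^{-j/2}\mathbf 1_\Xi^{\otimes j}$. For $ja<1$ define
$$\mathcal H_j(\phi)=I_j^{\rm Gauss}\Big(\int\phi(t)\,g_j\circ T_t\,dt\Big),\qquad \mathcal P_j(\phi)=I_j^{\rm Poi}\Big(\int\phi(t)\,g_j\circ T_t\,dt\Big).$$
The last two limits in the table are multiples of $\mathcal P_k$ and $\mathcal H_k$. The field $\mathcal H_k$ is the $k$th Wick power of the fractional Gaussian field $\mathcal H_1$, that is, the Dobrushin–Major–Taqqu limit. For $d=1$ it gives the Hermite process of order $k$.

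**Fixed intensity.** When $\kappa=0$, the functions $v$ and $n$ depend on $(k,\alpha)$ only through $\alpha_k=1+k(\alpha-1)$. So the anisotropic phase diagram is that of the linear model with $\alpha$ replaced by $\alpha_k$. In the plane, with $(p_1,p_2)=(p,1-p)$ and $\alpha_k<2$, the transitions occur at
$$\frac{\gamma_2}{\gamma_1}=\frac{1-p}{\alpha_k-1+p}\qquad\text{and}\qquad\frac{\gamma_2}{\gamma_1}=\frac{\alpha_k}p-1 .$$
Moreover, $n(s_*)\ge0$ forces $A_+\ne\emptyset$. Hence every limit at fixed intensity has independent increments in some direction, and Hermite fields of order at least 2 never arise.

**An example of rank two.** For bounded $G$, $\mathbb E\Delta^jG(X)$ is the $j$th derivative of $\mathbb EG(X)$ with respect to the load $\mathbb EX$. So an observable has rank at least 2 at any load that maximizes its mean. For instance, the volume covered exactly once has rank 2 at its optimal load $\mathbb EX=1$. In the windows of the table, its fluctuations are $(2\alpha-1)$-stable for $\alpha<3/2$ and Gaussian for $\alpha\ge3/2$.

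### 2.4 When does the Gaussian theory apply?

Let $\hat X=(X-\mathbb EX)/\sqrt{\mathbb EX}$. For $\kappa>a$, both the marginals and the scaling limit of $\hat X$ are asymptotically Gaussian. One might expect $G(\hat X)$ to obey the Gaussian non-central limit theorem in this whole range, as it does for Hermite rank one [S]. This is false.

**Theorem 2.** *Let $\gamma_i=p_i$, $\kappa>0$, $ka<1$, and $Y=G(\hat X)-\mathbb EG(\hat X)$.*

*(a) Suppose $G\in C^\infty(\mathbb R)$ has Hermite rank $k$ and all its derivatives grow at most polynomially. Let $\mathcal N$ be standard normal. If $\kappa>3a$, then*
$$\lambda^{-(1-ka/2)}S_\lambda(\phi)\Rightarrow\frac{\mathbb EG^{(k)}(\mathcal N)}{k!}\,\mathcal H_k(\phi).$$

*(b) Let $G$ be the $k$th Hermite polynomial, and write $k=3\beta+j_0$ with $j_0\in\{1,2,3\}$. Then $\lambda^{-H'}S_\lambda$ converges to a linear combination, with positive coefficients, of the following fields.*

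| Intensity | $H'$ | Fields |
|---|---|---|
| $\kappa<a$ | $(1+\kappa)/\alpha-(k-2\beta)\kappa/2$ | $\alpha$-stable noise |
| $\kappa=a$ | $1-(j_0+\beta)a/2$ | $\mathcal P_1,\dots,\mathcal P_{j_0}$ |
| $a<\kappa<3a$ | $1-(j_0a+\beta\kappa)/2$ | $\mathcal H_{j_0}$ |
| $\kappa=3a$ | $1-ka/2$ | $\mathcal H_{j_0},\mathcal H_{j_0+3},\dots,\mathcal H_k$ |
| $\kappa>3a$ | $1-ka/2$ | $\mathcal H_k$ |

*In particular, the threshold $3(\alpha-1)$ in (a) is sharp for every $k\ge4$.*

## 3. Basic estimates

We use four standard facts. The first two are in [LP, Ch. 12]. In them, norms and integrals refer to the intensity measure of the Poisson process.

**(F1)** Integrals of different orders are orthogonal. For symmetric $g$ we have $\mathbb EI_j(g)^2=j!\|g\|_2^2$ and $\mathbb E|I_j(g)|\le2^j\|g\|_1$. If $g$ is integrable, its sum over ordered $j$-tuples of distinct points equals $\sum_{l=0}^j\binom jlI_l(g^{[l]})$. Here $g^{[l]}$ is $g$ with $j-l$ variables integrated out.

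**(F2)** If $|g|\le1$ is supported on $V^j$ and $V$ has mass at most $q$, then $\mathbb EI_j(g)^4\le C_j(q^j+q^{2j})$. Indeed, every partition in the diagram formula has between $j$ and $2j$ blocks.

**(F3)** Consider a sequence of finite, centered, 1-dependent families $(\zeta_z)_{z\in\mathbb Z^d}$. Suppose that $\sum\mathbb E\zeta_z^2=O(1)$, $\sum\mathbb E\zeta_z^4\to0$ and $\mathrm{Var}\sum\zeta_z\to\sigma^2$. Then $\sum\zeta_z\Rightarrow N(0,\sigma^2)$. For $\sigma>0$ this follows from Cauchy–Schwarz and the Berry–Esseen bound $C_d\sum\mathbb E|\zeta_z|^3$ for such sums of unit variance [CS]. For $\sigma=0$ it is trivial.

**(F4)** Suppose $U_{\lambda,L}\Rightarrow Z_L$ for each $L$, $Z_L\Rightarrow Z$, and $\lim_L\limsup_\lambda\mathbb E|U_\lambda-U_{\lambda,L}|=0$. Then $U_\lambda\Rightarrow Z$.

For $r=\lambda^s\ge1$ write
$$m_r=\prod_i\min(\lambda^{\gamma_i},r^{p_i}),\qquad N_r=\frac{\lambda^{|\gamma|}}{m_r},\qquad q_r=Mr^{-a},\qquad v_r=N_rm_r^2r^{-\theta}.$$
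Then $v_r=\lambda^{v(s)}$ and $N_rq_r^k=\lambda^{n(s)}$. Put $\langle t\rangle=\max_i|t_i|^{1/p_i}$ and $\pi(r)=\Pi([r,\infty))$. Note that $\pi\le1$ and $\pi(r)\asymp(1\vee r)^{-a}$.

For symmetric $g\in L^2(\nu^j)$ and a symmetric Borel set $D\subset(0,\infty)^j$ of sizes, define
$$S_j(g;D)=M^{-j/2}\int\phi_\lambda(t)\,I_j(\mathbf 1_D\,g\circ T_t)\,dt .$$
We omit $D$ when it is the whole space. Thus $S_\lambda(\phi)=\sum_jS_j(h_{j,\lambda})$ in $L^2$.

If $T_tx$ and $T_{t'}x$ both lie in $E$, then $x$ has size at least $\langle t-t'\rangle$. Cauchy–Schwarz and (1) therefore give
$$\int\mathbf 1_D\,|g(T_tx)g(T_{t'}x)|\,\mu^j(dx)\le\|g\|^2\,\Pi^j\big(D\cap\{\underline r\ge\langle t-t'\rangle\}\big).\tag{3}$$
This is a size-restricted counterpart of the correlation inequality in [S].

**Lemma 1.** *Let $\psi$ be nonincreasing, with $\Pi^j(D\cap\{\underline r\ge\tau\})\le\psi(\tau)$ for all $\tau\ge0$. Then*
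$$\mathbb ES_j(g;D)^2\le C\,j!\,\|g\|^2\,\lambda^{|\gamma|}\Big(\psi(0)+\int_1^\infty\psi(r)\,m_r\frac{dr}r\Big),\tag{4}$$
$$\mathbb E|S_j(g;D)|\le C\,\|g\|\,\lambda^{|\gamma|}\big(2\sqrt{M\nu(E)}\big)^j\,\Pi^j(D),\tag{5}$$
*where $C$ does not depend on $j,g,D,\psi,\lambda$.*

*Proof.* By (F1) and (3), the second moment is at most
$$j!\|g\|^2\iint|\phi_\lambda(t)\phi_\lambda(t')|\,\psi(\langle t-t'\rangle)\,dt\,dt'.$$
For fixed $t$, the set of $t'\in\operatorname{supp}\phi_\lambda$ with $\langle t-t'\rangle\le r$ has volume at most $Cm_r$. Summing over dyadic shells and using $m_{2r}\le2m_r$ gives (4).

Inequality (5) follows from (F1), (1) and $\|g\|_{L^1(\nu^j)}\le\nu(E)^{j/2}\|g\|$. ∎

We will always combine (4) with the bound $\lambda^{|\gamma|}\pi(r)^km_r\le Cv_r$.

The right slope of $v$ at $s_*$ is $p_+-\theta$. If $s_*>0$, the left slope is $p_++p_0-\theta$. Hence
$$p_+<\theta<p_++p_0\ \text{ in Case III},\qquad \theta<p_++p_0\ \text{ in Case IV}.\tag{6}$$
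In Case II, $v$ is constant near $s_*$, so $A_0=\emptyset$ and $p_+=\theta$.

**Lemma 2 (the limits exist).** *With norms taken in $\varpi$, the following quantities are at most $C\|h\|$:*

* *$\|K\mathbf 1(1\le\underline r<e)\|_2$ in Case II;*
* *$\|K\|_2$ in Case III, and in Case IV when $A_+=\emptyset$;*
* *$\|K\mathbf 1(\underline r\le1)\|_2+\|K\mathbf 1(\underline r>1)\|_1$ in Case IV.*

*Proof.* Formulas (1) and (3) hold for $\mu_\infty$ with $\Pi_\infty(dr)=c_fr^{-\alpha}dr$. Also, translating $\Lambda$ along $A_+$ and integrating over the translations gives $\mu_\infty^k$. Use the $t_+$ integration in $K$ for this purpose, and one of the two such integrations in $K^2$. We obtain
$$\int|K|\mathbf 1_D\,d\varpi\le C\|h\|\,\Pi_\infty^k(D),$$
$$\int K^2\mathbf 1_D\,d\varpi\le C\|h\|^2\int_{\mathbb R^{A_+}\times[-C,C]^{A_0}}\Pi^k_\infty\big(D\cap\{\underline r\ge\langle t\rangle\}\big)\,dt .$$
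Now $\Pi_\infty^k(\underline r\ge\tau)=C\tau^{-\theta}$. In the last domain of integration, the set $\{\langle t\rangle\le r\}$ has volume $O(r^{p_++p_0})$ for $r\le1$ and $O(r^{p_+})$ for $r\ge1$. The first claim is immediate, and the others follow from (6). ∎

In Case IV with $A_+\ne\emptyset$, the variable $Z(\phi)$ is the integral of $k!K$ against a compensated Poisson measure of intensity $\varpi/k!$. So Lemma 2 and (F1) show that, in Cases II–IV, the law of $Z(\phi)$ is well defined and continuous in $h\in L^2$. By dominated convergence, it is also the limit of the laws obtained by restricting $K$ to sets of sizes that increase to the whole space.

## 4. Reduction to one chaos

**Lemma 3.** *In Cases II–IV,*
$$\mathbb E\Big|\sum_{j>k}S_j(h_{j,\lambda})\Big|=o(b),\qquad\text{and}\qquad\mathbb E|S_k(g)|\le Cb\,\|g\|\ \text{ for all }g .$$

*Proof.* Put $R_c=\lambda^{s_c}$. Since $v$ is concave and piecewise linear, and $s_1>0$,
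$$\lambda^{|\gamma|}=o(b^2),\qquad\int_1^{R_c}v_r\frac{dr}r=O(b^2).\tag{7}$$
At $R_c$ we have $N_{R_c}q_{R_c}^k=1$, and in particular $q_{R_c}\le1$. Consequently
$$\lambda^{|\gamma|}\big(\sqrt M\,R_c^{-a}\big)^k=\sqrt{v_{R_c}}\le\lambda^H,\qquad \sqrt M\,R_c^{-a}\le R_c^{-a/2}\to0.\tag{8}$$

Split each $S_j$ according to whether $\underline r\le R_c$ or $\underline r>R_c$.

For the first parts with $j>k$, apply (4) with $\psi(\tau)=\pi(\tau)^{k+1}\mathbf 1(\tau\le R_c)$. By orthogonality, their sum has variance at most
$$C\lambda^{|\gamma|}+C\int_1^{R_c}v_r\,r^{-a}\frac{dr}r\le C_L\lambda^{|\gamma|}+CL^{-a}b^2$$
for every fixed $L\ge1$. By (7) this is $o(b^2)$.

By (5), the sum of the second parts has $L^1$ norm at most
$$C\lambda^{|\gamma|}\sum_{j>k}\big(C\sqrt M R_c^{-a}\big)^j,$$
which is $o(b)$ by (8).

For $j=k$, the same splitting with $\psi(\tau)=\pi(\tau)^k\mathbf 1(\tau\le R_c)$ gives the second claim. ∎

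Call $h$ *regular* if it is bounded and symmetric, and its extension by zero is Lipschitz in the spatial variables, uniformly in the marks. Regular kernels are dense among the symmetric $L^2$ kernels. By Lemmas 2 and 3 and (F4), **in Cases II–IV it suffices to prove the theorem for $S_k(h)$ with $h$ fixed and regular.** We assume this in those cases from now on.

## 5. A rescaling lemma and a central limit lemma

Fix $L$ and a symmetric set $D_0\subset[1/L,L]^k$. Let $\rho=\rho_\lambda\to\infty$ and put $\ell_i=\lambda^{\gamma_i}\rho^{-p_i}$. Suppose that
$$\ell_i\to\infty\ \text{ on }A_+,\qquad \ell_i=1\ \text{ on }A_0,\qquad\ell_i\to0\ \text{ on }A_- .$$
Write $N=N_\rho=\prod_{A_+}\ell_i$ and $q=q_\rho$.

Apply the map $(u,r,w)\mapsto(\rho^{-P}u,r/\rho,w)$ to $\eta$, and keep the sizes in $[1/L,L]$. The result is a Poisson process $\eta'$ with intensity $q\mu_\lambda$, where
$$\mu_\lambda(dx)=du\,\rho^{1+\alpha}f(\rho r)\,dr\,Q(dw).$$
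On this range of sizes, $d\mu_\lambda/d\mu_\infty\to1$ uniformly. Let $I'_j$ denote the multiple integrals for $\eta'$, and set
$$F_\lambda(x)=\mathbf 1_{D_0}\iint\bar\phi(t_+/\ell_+,t_0)\,h(T_{(t_+,t_0,0)}x)\,dt_+dt_0 .$$

The functions $F_\lambda$ are uniformly bounded. On their support, the $k$ locations are within bounded distance of each other and lie in the box $\{|u_i|\le C\max(\ell_i,1)\}$. So the support has $\mu_\lambda^k$-measure $O(N)$.

**Lemma 4.** *In this setting,*
$$\frac{S_k(h;\rho D_0)}{\sqrt{v_\rho}}-\frac{I_k'(F_\lambda)}{\sqrt{Nq^k}}\to0\quad\text{in }L^2.\tag{9}$$
*For every locally Lipschitz $\Theta$ with $\Theta(0)=0$,*
$$\frac1N\int\Theta(F_\lambda)\,d\mu_\lambda^k\to\int\Theta(K\mathbf 1_{D_0})\,d\varpi.\tag{10}$$
*In particular, $\mathrm{Var}\,S_k(h;\rho D_0)/v_\rho\to k!\int K^2\mathbf 1_{D_0}d\varpi$.*

*Proof.* We have $m_\rho=\rho\prod_{A_-}\ell_i$ and $\sqrt{v_\rho}=M^{-k/2}m_\rho\sqrt{Nq^k}$. After a change of variables, the first term in (9) equals $(Nq^k)^{-1/2}I'_k(\tilde F_\lambda)$, where
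$$\tilde F_\lambda(x)=\mathbf 1_{D_0}\int\phi(t_+/\ell_+,t_0,t_-)\,h(T_{(t_+,t_0,\ell_-t_-)}x)\,dt .$$
Since $h$ is regular, $\tilde F_\lambda-F_\lambda\to0$ uniformly. This difference is supported on a set of measure $O(N)$. The isometry gives (9).

For (10), substitute $u_{1,+}=\ell_+y$, which has Jacobian $N$, and measure the $A_+$ coordinates of all locations from $u_{1,+}$. Then $F_\lambda$ becomes
$$\mathbf 1_{D_0}\iint\bar\phi(y+t_+/\ell_+,t_0)\,h(T_{(t_+,t_0,0)}x)\,dt_+dt_0,$$
where $t_+$ ranges over a bounded set. These functions are uniformly bounded and supported on a fixed set of finite $\varpi$-measure. By continuity of translations in $L^1$, they converge to $K\mathbf 1_{D_0}$ in $L^1(\varpi)$. This proves (10). ∎

**Lemma 5.** *Fix $L\ge 1$. Let $1\le R_0\le R$ and $D\subset\{R_0\le\underline r\le R,\ \overline r\le L\underline r\}$ depend on $\lambda$. Suppose that*
$$\sum_{\rho=2^lR_0\le R}v_\rho=O(b^2),\qquad\Big(1+\log\frac R{R_0}\Big)^4\Big(\frac1{N_R}+\frac1{N_Rq_R^k}\Big)\to0,$$
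*where $l=0,1,\dots$, and that $\mathrm{Var}\,S_k(h;D)/b^2\to\sigma^2$. Then $S_k(h;D)/b\Rightarrow N(0,\sigma^2)$.*

*Proof.* Split the $t$-integral along a grid with sides $(2LR)^{p_i}$. No grain of size at most $LR$ meets two nonadjacent cells. So we obtain a 1-dependent family $(\zeta_z)$, with $O(N_R)$ nonzero members.

Fix one member $\zeta$ and write $\zeta=\sum_\rho\zeta_\rho$, where $\zeta_\rho$ is the part with $\rho\le\underline r<2\rho$. The integrand of $\zeta_\rho$ is $\phi_\lambda(t)Y_\rho(t)$, where by (F1) and (F2)
$$\mathbb EY_\rho(t)^2\le C\rho^{-\theta},\qquad\mathbb EY_\rho(t)^4\le C\rho^{-2\theta}(1+q_\rho^{-k}).$$

A grid with sides $(4L\rho)^{p_i}$ cuts the part of the cell inside $\operatorname{supp}\phi_\lambda$ into $O(m_R/m_\rho)$ pieces, each of volume $O(m_\rho)$. The integrals over these pieces split into $2^d$ families, each consisting of independent centered variables. Therefore
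$$\mathbb E\zeta_\rho^2\le Cm_Rm_\rho\rho^{-\theta}=C\frac{v_\rho}{N_R},$$
$$\mathbb E\zeta_\rho^4\le C\Big(\frac{v_\rho}{N_R}\Big)^2+Cm_Rm_\rho^3\rho^{-2\theta}(1+q_\rho^{-k})\le C\Big(\frac{v_\rho}{N_R}\Big)^2(1+q_R^{-k}).$$

The $\zeta_\rho$ are orthogonal, so $\sum_z\mathbb E\zeta_z^2=O(b^2)$. Minkowski's inequality over the $O(1+\log(R/R_0))$ values of $\rho$ gives $\sum_z\mathbb E\zeta_z^4=o(b^4)$. Now apply (F3). ∎

## 6. Proof of Theorem 1

### Case I

Here $b^2=\lambda^{|\gamma|}$. By (3),
$$b^{-2}\,\mathbb ES_j(g;D)^2\le Cj!\|g\|^2\int_{\mathbb R^d}\Pi^j\big(D\cap\{\underline r\ge\langle t\rangle\}\big)\,dt .$$
For $j\ge k$ the integrand is at most $\pi(\langle t\rangle)^k$. This is integrable, because $\theta>1$ and $\{\langle t\rangle\le r\}$ has volume $2^dr$. The same bound controls the limiting variance.

By (H$_k$), dominated convergence and (F4), we may therefore keep finitely many fixed bounded kernels and restrict to $\overline r\le L$. The resulting field has a finite range of dependence. Its fourth moments are bounded by (F2), and its covariance does not depend on $\lambda$. The normalized variance converges to $\int\phi^2$ times the integral of that covariance. Apply (F3) on a fixed grid.

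### Case II

Fix $L>1$ and a small $\delta>0$. Put
$$R_0=\lambda^{s_0+\delta},\qquad l_\lambda=\lfloor(s_1-s_0-2\delta)\log\lambda\rfloor,\qquad R=R_0e^{l_\lambda},$$
and let $D=\{R_0\le\underline r<R,\ \overline r\le L\underline r\}$.

On $[1,R_c]$, the quantity $v_r$ equals $\lambda^{2H}$ between $\lambda^{s_0}$ and $\lambda^{s_1}$, and decays as a power of $r$ away from that interval. The complement of $D$ has four parts.

1. For $\{\underline r<R_0\}$, use (4) with $\psi(\tau)=\pi(\tau)^k\mathbf 1(\tau\le R_0)$. The variance is at most $C\lambda^{2H}(1+\delta\log\lambda)$.
2. For $\{R\le\underline r\le R_c\}$, use $\psi(\tau)=\pi(\tau\vee R)^k\mathbf 1(\tau\le R_c)$. The variance is at most
$$C\lambda^{|\gamma|}+C\int_1^{R_c}v_r\,\big(1\wedge \tfrac rR\big)^\theta\,\frac{dr}r\le C\lambda^{2H}(1+\delta\log\lambda).$$
3. For $\{\underline r>R_c\}$, (5) and (8) give an $L^1$ norm of $O(\lambda^H)=o(b)$.
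4. For $\{R_0\le\underline r<R,\ \overline r>L\underline r\}$, use
$$\psi(\tau)=k\,\pi(L(\tau\vee1))\,\pi(\tau)^{k-1}\mathbf 1(\tau\le R_c)\le CL^{-a}\pi(\tau)^k\mathbf 1(\tau\le R_c).$$
By (7), the variance is at most $CL^{-a}b^2$.

Hence $\limsup b^{-1}\mathbb E|S_k(h)-S_k(h;D)|\le C(\delta^{1/2}+L^{-a/2})$.

Put $D_0=\{1\le\underline r<e,\ \overline r\le L\underline r\}$. Then $D$ is the disjoint union of the sets $\rho D_0$ with $\rho=R_0e^l$, $0\le l<l_\lambda$, and the corresponding integrals are orthogonal.

Since $v$ has no corner in $(s_0,s_1)$, we have $\gamma_i\ge p_is_1$ on $A_+$ and $\gamma_i\le p_is_0$ on $A_-$. So Lemma 4 applies to every choice of $\rho_\lambda\in[R_0,R]$, and its conclusion is therefore uniform on that range. It follows that
$$b^{-2}\,\mathrm{Var}\,S_k(h;D)\to(s_1-s_0-2\delta)\,k!\int K^2\mathbf 1_{D_0}\,d\varpi .$$

Also $N_R\ge\lambda^{\theta\delta}$ and $N_Rq_R^k\ge\lambda^{\theta\delta}$. Lemma 5 gives asymptotic normality. Let $\delta\to0$ and $L\to\infty$, and use (F4).

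### Cases III and IV: truncation

Put $\rho=\lambda^{s_*}$, so that $b^2=v_\rho$. By concavity and (6),
$$v_r\le b^2(r/\rho)^{\delta_0}\quad(r\ge1),\qquad\delta_0=p_++p_0-\theta\in(0,1).$$
In Case III we also have $v_r\le b^2(r/\rho)^{-\delta_1}$, with $\delta_1=\theta-p_+>0$.

Let $D_0=[1/L,L]^k$ and $L_1=L^{a/(2\alpha)}$. The complement of $\rho D_0$ is covered by the three sets below. The bounds hold equally for their symmetric subsets.

1. For $\{\underline r<\rho/L\}$, (4) gives a variance of at most $o(b^2)+CL^{-\delta_0}b^2$.
2. For $\{\underline r\le L_1\rho,\ \overline r>L\rho\}$, take
$$\psi(\tau)=k\,\pi(L\rho)\,\pi(\tau)^{k-1}\mathbf 1(\tau\le L_1\rho)\le C(L_1/L)^a\pi(\tau)^k\mathbf 1(\tau\le L_1\rho).$$
The variance is at most $o(b^2)+C(L_1/L)^aL_1b^2=o(b^2)+CL^{-a/2}b^2$.
3. Consider $\{\underline r>L_1\rho\}$. In Case IV we have $\rho=R_c$, so (5) and (8) give an $L^1$ norm of at most $CL_1^{-\theta}b$. In Case III take $\psi(\tau)=\pi(\tau\vee L_1\rho)^k$. The variance is at most
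$$o(b^2)+Cb^2\int_0^\infty\min(z^{\delta_0},z^{-\delta_1})\,\big(1\wedge \tfrac z{L_1}\big)^\theta\,\frac{dz}z,$$
and the integral tends to $0$ as $L\to\infty$.

By (F4) and (9), it remains to show, for fixed $L$, that $(Nq^k)^{-1/2}I_k'(F_\lambda)$ has the stated limit with $K\mathbf 1_{D_0}$ in place of $K$. Note that $Nq^k=\lambda^{n(s_*)}$ tends to infinity in Case III and equals $1$ in Case IV.

### Cases III and IV with $A_+=\emptyset$

Here $N=1$, and $F_\lambda=K\mathbf 1_{D_0}$ does not depend on $\lambda$. Since $\mu_\infty$ has no atoms, this kernel can be approximated in $L^2(\mu_\infty^k)$ by linear combinations of indicators of products of $k$ disjoint sets of finite measure. By the isometry, the resulting error is small uniformly for large $\lambda$.

For such an indicator, $q^{-k/2}I_k'$ is a product of variables of the form
$$q^{-1/2}\big(\eta'(V)-q\mu_\lambda(V)\big).$$
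These converge jointly to the Gaussian measure with control $\mu_\infty$ when $q\to\infty$, and to the compensated Poisson measure when $q=1$. This proves both claims.

The argument also gives **joint convergence** of finitely many orders that share the same $\rho$. We use this in Section 7.

### Case III with $A_+\ne\emptyset$

Both $N$ and $Nq^k$ tend to infinity. Lemma 4 gives the limiting variance. Lemma 5 applies with $R_0=\rho/L$, $R=L\rho$, and $L^2$ in place of $L$.

### Case IV with $A_+\ne\emptyset$

Now $q=N^{-1/k}$ is a negative power of $\lambda$. Let $U$ be the sum of $F_\lambda$ over ordered $k$-tuples of distinct points of $\eta'$. In the expansion of $U$ from (F1), the term of order $j$, $1\le j<k$, has variance $O(q^{2(k-j)}q^jN)=O(q^{k-j})$. Hence
$$I_k'(F_\lambda)-(U-\mathbb EU)\to0\ \text{ in }L^2,\qquad\mathbb EU=\frac1N\int F_\lambda\,d\mu_\lambda^k .$$

We prove a compound Poisson limit for $U$ by blocking, in the spirit of the Poisson limits for sparse U-statistics in [SB]. Restrict $\eta'$ to the box described before Lemma 4. Cut this box in the $A_+$ directions by a grid of mesh $\omega=\log\lambda$. With $d_+=\#A_+$, there are $O(N\omega^{-d_+})$ pieces $V$, and each has $q\mu_\lambda(V)=O(q\omega^{d_+})$. Two events are negligible.

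* Some piece contains more than $k$ points. This has probability $O\big(N\omega^{-d_+}(q\omega^{d_+})^{k+1}\big)=O(q\omega^{kd_+})\to0$.
* Some tuple with $F_\lambda\ne0$ meets two pieces. Such a tuple lies within bounded distance of a cut, so these tuples have $\mu_\lambda^k$-measure $O(N/\omega)$. Their expected number is $O(1/\omega)\to0$.

Define $\zeta_V$ to be $k!F_\lambda$ evaluated at the points of $V$ if there are exactly $k$ of them, and $0$ otherwise. Then $U=\sum_V\zeta_V$ with probability tending to one. The $\zeta_V$ are independent, and
$$\mathbb Ee^{iz\zeta_V}-1=\frac{e^{-q\mu_\lambda(V)}}{k!\,N}\int_{V^k}\big(e^{izk!F_\lambda}-1\big)\,d\mu_\lambda^k .$$
These numbers tend to zero uniformly in $V$, and the sum of their moduli is $O(1)$. Therefore
$$\mathbb E\exp\Big\{iz\Big(\sum_V\zeta_V-\mathbb EU\Big)\Big\}=\exp\Big\{\frac1{k!\,N}\int\Psi(z\,k!F_\lambda)\,d\mu_\lambda^k+o(1)\Big\}.$$
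Formula (10) now gives the required limit.

### Stability and nondegeneracy

Suppose $A_0=\emptyset$ in Case IV. Then $p_+>\theta$ by (6). The dilation $(u,r)\mapsto(\tau^Pu,\tau r)$ of all $k$ grains multiplies $J$ by $\tau^{p_+}$. It multiplies the $\Lambda$-measure of a set by $\tau^{-\theta-p_+}$. Hence
$$\Lambda(\pm J>z)=c_\pm z^{-(1+\theta/p_+)},\qquad z>0,$$
with $c_\pm<\infty$ by Lemma 2. This is a stable Lévy measure of the asserted index.

In the main example, $h\neq0$ implies $\int h\,d\nu^k\ne0$ by (2). For $D=\{1\le\underline r<e\}$, the computation in Lemma 2 gives
$$\int K\mathbf 1_D\,d\varpi=\Pi_\infty^k(D)\int\phi\int h\,d\nu^k\ne0 .$$
So $Z(\phi)$ is nondegenerate in Cases II–IV.

In Case I, the $j$th term of the variance is a nonnegative multiple of $\int\mu(T_0x\in\Xi,\,T_tx\in\Xi)^jdt$, and the $k$th term is positive. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

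Put $\varepsilon=(\mathbb EX)^{-1/2}$, which is a constant multiple of $\lambda^{-\kappa/2}$. Define
$$\hat C_j(t)=M^{-j/2}I_j(g_j\circ T_t)=\varepsilon^jC_j(X(t)),$$
where the Charlier polynomials $C_j$ are given by $\sum_jC_j(X)w^j/j!=(1+w)^Xe^{-w\mathbb EX}$.

The field $\hat C_j$ satisfies (H$_j$). For $j\le k$, Theorem 1 gives its limit, with normalizing exponent
$$H_j=1-\frac{ja}2\quad(\kappa\ge a),\qquad H_j=\frac{1+j\kappa}{1+ja}-\frac{j\kappa}2\quad(\kappa<a).$$
For $\kappa\ge a$ the convergence is joint in $j$, because $\rho=\lambda$ and $A_+=\emptyset$ for every $j$.

**Part (b).** Let $\mathrm{He}_k$ be the Hermite polynomials. Substituting $w=e^{\varepsilon z}-1$ in the Charlier generating function gives
$$\sum_k\mathrm{He}_k(\hat X)\frac{z^k}{k!}=e^{z\hat X-z^2/2}=\sum_j\frac{\hat C_j}{j!}\,z^j\Big(\frac{e^{\varepsilon z}-1}{\varepsilon z}\Big)^j\exp\Big\{\varepsilon z^3\sum_{l\ge0}\frac{(\varepsilon z)^l}{(l+3)!}\Big\}.$$
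For $j\ge1$, the factor after $z^j$ is a power series in the two variables $\varepsilon z$ and $\varepsilon z^3$, and all its coefficients are strictly positive. Comparing coefficients of $z^k$, we get
$$Y=\sum c_{\beta_1,\beta_3}\,\varepsilon^{\beta_1+\beta_3}\,\hat C_j,\qquad c_{\beta_1,\beta_3}>0 .$$
The sum is over integers $\beta_1,\beta_3\ge0$ with $j=k-\beta_1-3\beta_3\ge1$. The largest possible value of $\beta_3$ is $\beta$.

For $\kappa\ge a$, the term $(\beta_1,\beta_3)$ has normalizing exponent
$$1-\tfrac12\big[ka+\beta_1(\kappa-a)+\beta_3(\kappa-3a)\big].$$
The maximizers are:

* $\beta_1=\beta_3=0$, if $\kappa>3a$;
* $\beta_1=0$ with any $\beta_3$, if $\kappa=3a$;
* $\beta_1=0$ and $\beta_3=\beta$, if $a<\kappa<3a$;
* $\beta_3=\beta$ with any $\beta_1$, if $\kappa=a$.

For $\kappa<a$, the exponent is
$$\frac{1+j\kappa}{1+ja}-\frac{(k-2\beta_3)\kappa}2 .$$
The first fraction is strictly decreasing in $j$. So the unique maximizer has $\beta_3=\beta$ and $j=1$.

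In each case the other terms are negligible, which proves (b).

**Part (a).** By (2),
$$Y=\sum_{j\ge1}\frac{c_j(\varepsilon)}{j!}\hat C_j,\qquad c_j(\varepsilon)=\mathbb EG^{(j)}(\hat X+\varepsilon U_j),$$
where $U_j$ is a sum of $j$ independent uniform variables on $[0,1]$, independent of $\hat X$.

All moments of $\hat X$ are bounded, and $\hat X\Rightarrow\mathcal N$. So $\mathrm{Var}\,Y(0)$ is bounded and $c_k(\varepsilon)\to\mathbb EG^{(k)}(\mathcal N)$. The part of $Y$ with $j\ge k$ therefore satisfies (H$_k$), and Theorem 1 gives it the asserted limit.

It suffices now to show that
$$c_j(\varepsilon)=O(\varepsilon^{(k-j)/3}),\qquad1\le j<k.\tag{11}$$
Indeed, the $j$th term then has exponent at most $1-ja/2-(k-j)\kappa/6$. For $\kappa>3a$ this is less than $1-ka/2$.

Let $P_\tau$ be a compensated Poisson process with jumps $\varepsilon$ and rate $\varepsilon^{-2}$, independent of $\mathcal N$. Then $P_1$ has the law of $\hat X$. For smooth $g$ whose derivatives grow at most polynomially,
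$$\frac d{d\tau}\,\mathbb Eg\big(P_\tau+\sqrt{1-\tau}\,\mathcal N\big)=\mathbb E(\mathcal Ag)\big(P_\tau+\sqrt{1-\tau}\,\mathcal N\big),$$
where
$$\mathcal Ag(x)=\frac{g(x+\varepsilon)-g(x)-\varepsilon g'(x)}{\varepsilon^2}-\frac{g''(x)}2=\frac\varepsilon2\int_0^1(1-y)^2g'''(x+\varepsilon y)\,dy .$$
Apply Taylor's formula in $\tau$ with $g(x)=\mathbb EG^{(j)}(x+\varepsilon U_j)$. This gives
$$c_j(\varepsilon)=\sum_{l<k}\frac{\mathbb E(\mathcal A^lg)(\mathcal N)}{l!}+O(\varepsilon^k).$$

The $l$th term is a constant times $\varepsilon^l$ times an average of $\mathbb EG^{(j+3l)}(\mathcal N+\varepsilon y)$ over $0\le y\le j+l$. Since $G$ has Hermite rank $k$, we have $\mathbb EG^{(i)}(\mathcal N)=0$ for $1\le i<k$. Taylor's formula in $\varepsilon y$ thus bounds the $l$th term by $C\varepsilon^{l+(k-j-3l)_+}$. The exponent is at least $(k-j)/3$, which proves (11). ∎
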